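\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pa}{\mathfrak p}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gop}{g^{\mathrm{op}}}
\newcommand{\gcl}{g^{\mathrm{cl}}}
\DeclareMathOperator{\diag}{diag}

\title{Inverting Ray-Knight identities on trees, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zheng proved that a Markov chain on a tree, conditioned on the sum of its local times and the occupation field of a loop soup of intensity $\alpha\ge0$, is a repelling jump process whose rates are ratios of Bessel functions. We give a short proof. The chain and the field are built from independent data on the edges, and the conditioning turns these data into independent compound Poisson bridges. The rates are then read off from one bridge. The argument covers all $\alpha\ge 0$, infinite trees, killing and non-symmetric conductances. It also yields the percolation Ray-Knight identity and its inversion, with no use of metric graphs.
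\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A traveller tours a country whose road map is a tree. Afterwards we learn how many nights were paid for at each inn, other guests included, and we are asked to retrace the tour. Problems of this kind go back to the Brownian burglar of Warren and Yor \cite{WY} and to Aldous \cite{Al}. When the traveller is a continuous-time Markov chain (CTMC) and the other guests form a loop soup of intensity $\alpha$, the problem is called inverting the Ray-Knight identity.

Sabot and Tarr\`es \cite{ST} solved it for $\alpha=1/2$ on finite graphs, by computing a Radon-Nikodym derivative from the density of the Gaussian free field. Li and Zheng \cite{LZ} solved it on trees for every $\alpha\ge0$. Their proof first conditions on the numbers of edge crossings. It finds the conditional jump chain by counting paths when $\alpha=0$, and by pairing edges in a multigraph of diverging multiplicity when $\alpha>0$. It then restores the holding times, and removes the crossings through a renewal property of random networks. The answer is simpler than this route suggests: the rate of crossing an edge involves only the local times left at its two ends.

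(Q1) Can the inversion be reduced to a computation on a single edge?

Following the work of Lupu, Sabot and Tarr\`es \cite{LST} at $\alpha=1/2$, Li and Zheng also proved and inverted a percolation Ray-Knight identity for $0<\alpha<1$. For this they used the loop soup on the metric graph and the zeros of squared Bessel bridges.

(Q2) Does the same single-edge computation give these results too?

We answer both questions affirmatively. Each edge receives an independent two-point CTMC and an independent gamma variable. The main point is that the path \emph{and} the total occupation field can be read from these same data: the path uses an initial piece of each two-point chain, and the loop soup field is made of the next piece and the gamma variable. Conditioning on the total field then imposes one constraint on each edge, so the edges stay independent. On one edge the conditional law is an explicit measure on a product of simplices, and its mass is a Bessel series. No result of \cite{LZ} is used, and all we need about loop soups is the classical Laplace transform \eqref{eq:laplace}. We do not discuss the mesh limits in \cite{LZ}.

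Several ingredients are borrowed. Building a process on a tree from independent clocks on the edges is the device of Davis and Volkov \cite{DV1,DV2} for the vertex-reinforced jump process, in the spirit of Rubin's construction \cite{Da}. A gluing along subtrees also appears in \cite[\S4.2.2]{LZ}, where it is applied after the main inversion theorem has been proved. The compound Poisson recursion for local times on a tree is well known \cite[Lemma 2.6]{Di}. So is its analogue for the loop soup field, Proposition \ref{prop:triple}(i) below; see \cite{Lu}, \cite[\S3.1.1]{LZ} and \cite[\S2.2]{Mo}. Our coupling is a discrete counterpart of the local time flows which A\"id\'ekon, Hu and Shi \cite{AHS} condition on the real line, and which descend from the flows of subordinators of Bertoin and Le Gall \cite{BL}. The theorems are those of Li and Zheng; the contribution here is their derivation from independent bridges.

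We state the theorems in \S\ref{sec:results}. The inversion of the Ray-Knight identity is proved in \S\ref{sec:main}, and the percolation statements in \S\ref{sec:perco}.

\section{Statements of main results}\label{sec:results}

\subsection*{Notations}
We work on a finite or countable, locally finite tree with vertex set $V$ and root $x_0$. A vertex $y\in V^*:=V\setminus\{x_0\}$ has parent $\pa(y)$, and $e_y$ is the edge $\{\pa(y),y\}$. The local time of a path at a vertex is the time spent there. The law Gamma$(\alpha,b)$ has shape $\alpha$ and rate $b$, and is $\delta_0$ if $\alpha=0$. With $1/\Gamma(0)=0$,
\[
I_\nu(z)=\sum_{n\ge0}\frac{(z/2)^{2n+\nu}}{n!\,\Gamma(n+\nu+1)},\qquad \nu\ge-1 .
\]

A process with path-dependent jump rates is constructed in the usual way, as in \cite[Appendix A]{LZ}. On entering a state, it sets an independent alarm for each possible transition. An alarm stays silent for a time $r$ with probability $\exp(-\int_0^r\text{rate})$, the rate being computed as if the process did not move. The first alarm to ring triggers its transition. The process is stopped if it explodes.

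\subsection{The Ray-Knight triple}
Let $X$ be the CTMC started at $x_0$ which jumps from $x$ to a neighbour $y$ at rate $C_{xy}>0$ and is killed at $x$ at rate $k_x\ge0$. Put $C^*_{xy}=\sqrt{C_{xy}C_{yx}}$. Write $T^X$ for the time of killing or explosion, $L(t,x)$ for the local times, and $\tau_u=\inf\{t:L(t,x_0)>u\}$.

Fix $\alpha\ge0$ and $u>0$. Take a loop soup of intensity $\alpha$ associated with the chain and independent of $X$, and let $\phi^{(0)}$ be the occupation field of its loops that avoid $x_0$. Then $\phi^{(0)}(x_0)=0$, and for finite $A\subset V^*$ and $w\in[0,\infty)^A$,
\begin{equation}\label{eq:laplace}
\EE\exp\Big(-\sum_{x\in A}w_x\phi^{(0)}(x)\Big)=\det\big(\mathrm{Id}+G|_{A\times A}\diag(w)\big)^{-\alpha},
\end{equation}
where $G(x,y)$ is the expected time spent at $y$ before hitting $x_0$, starting from $x$. In other words, $\phi^{(0)}$ is the $\alpha$-permanental field with kernel $G$. See \cite[Chapter 4]{LJ}, and \cite[\S4]{CL} or \cite[Theorem 3.1]{FR} for non-symmetric chains on infinite spaces. On $\{\tau_u<T^X\}$ set
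\[
\phi^{(u)}=\phi^{(0)}+L(\tau_u,\cdot).
\]
The Ray-Knight triple is $(\phi^{(0)},X_{[0,\tau_u]},\phi^{(u)})$.

\subsection{Inversion of the Ray-Knight identity}
For $\alpha>0$ let $\fR=(0,\infty)^V$. For $\alpha=0$ let $\fR$ consist of the non-negative functions whose support is finite, connected and contains $x_0$. Given $\lambda\in\fR$ and a path $\omega$, put
\begin{gather*}
\Lambda_t(x)=\lambda(x)-\int_0^t1_{\{\omega_r=x\}}\dd r,\\
\varphi_t(xy)=2C^*_{xy}\sqrt{\Lambda_t(x)\Lambda_t(y)},\qquad
\rho_t(xy)=C^*_{xy}\sqrt{\Lambda_t(y)/\Lambda_t(x)} .
\end{gather*}
The \emph{vertex repelling jump process}, with law $\PP^\lambda_{x_0}$, starts at $x_0$ and jumps from $x$ to a neighbour $y$ at rate
\begin{equation}\label{eq:rates}
\rho_t(xy)\frac{I_{\alpha-1}(\varphi_t(xy))}{I_{\alpha}(\varphi_t(xy))}\quad\text{if }y=\pa(x),
\qquad
\rho_t(xy)\frac{I_{\alpha}(\varphi_t(xy))}{I_{\alpha-1}(\varphi_t(xy))}\quad\text{if }x=\pa(y).
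\end{equation}
It never jumps to a child $y$ with $\Lambda_t(y)=0$. When $\Lambda_t$ reaches $0$ at the current vertex $x$, the process stops if $x=x_0$, and otherwise is forced to jump to $\pa(x)$.

\begin{theorem}[{\cite[Theorem 2.8]{LZ}}]\label{thm:main}
Let $\lambda\in\fR$ with $\lambda(x_0)=u$. Given $\tau_u<T^X$ and $\phi^{(u)}=\lambda$, the path $X_{[0,\tau_u]}$ has law $\PP^\lambda_{x_0}$.
\end{theorem}

As usual, this means that $\lambda\mapsto\PP^\lambda_{x_0}$ is a regular conditional distribution. In \S\ref{sec:every} we add that no $\lambda$ is exceptional: each $\PP^\lambda_{x_0}$ is the limit of the laws obtained by conditioning $\phi^{(u)}$ to be close to $\lambda$.

\subsection{The percolation Ray-Knight identity and its inversion}
Let $0<\alpha<1$. The percolation \emph{associated with} a field $\ell$ opens the edges independently given $\ell$. The edge $\{x,y\}$ is open with probability $I_{1-\alpha}(z)/I_{\alpha-1}(z)$, where $z=2C^*_{xy}\sqrt{\ell(x)\ell(y)}$; this is read as $0$ if $z=0$.

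Let $\phi_t=\phi^{(0)}+L(t,\cdot)$. Define $\cX_t=(X_t,\cO_t)$ by starting from a percolation $\cO_0$ associated with $\phi^{(0)}$ and opening edges in two ways. An edge opens when $X$ crosses it. Moreover, while $X_t=x$, a closed edge $\{x,y\}$ opens at rate\footnote{The factor $2$ in $z$ is missing from the corresponding display in the arXiv version of \cite{LZ}, but it is present in the derivation of that display in \cite[\S4.1]{LZ}.}
\begin{equation}\label{eq:open}
C^*_{xy}\sqrt{\frac{\phi_t(y)}{\phi_t(x)}}\,\frac{K_\alpha(z)}{K_{1-\alpha}(z)},\qquad z=2C^*_{xy}\sqrt{\phi_t(x)\phi_t(y)},
\end{equation}
where $K_\nu=\frac12\Gamma(\nu)\Gamma(1-\nu)(I_{-\nu}-I_\nu)>0$.

\begin{theorem}[{\cite[Theorem 2.4]{LZ}}]\label{thm:perco}
Given $\tau_u<T^X$, the configuration $\cO_{\tau_u}$ is a percolation associated with $\phi^{(u)}$.
\end{theorem}

The \emph{percolation-vertex repelling jump process}, with law $\PP^\lambda_{(x_0,O)}$, starts at $x_0$ with configuration $O$ and stops when $\Lambda_t(x_0)=0$. When it is at $x$, each open edge $\{x,y\}$ offers two transitions. Their rates are $\rho_t(xy)$ times the following functions of $\varphi_t(xy)$:
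\begin{equation}\label{eq:prates}
\begin{array}{lll}
x=\pa(y):&\text{jump to $y$, edge stays open}& I_\alpha/I_{1-\alpha},\\[2pt]
&\text{stay at $x$, edge closes}& (I_{-\alpha}-I_\alpha)/I_{1-\alpha},\\[2pt]
y=\pa(x):&\text{jump to $y$, edge stays open}& I_{1-\alpha}/I_\alpha,\\[2pt]
&\text{jump to $y$, edge closes}& (I_{\alpha-1}-I_{1-\alpha})/I_\alpha .
\end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.9]{LZ}}]\label{thm:percoinv}
Given $\tau_u<T^X$ and $(\phi^{(u)},\cO_{\tau_u})=(\lambda,O)$, the right-continuous version of $(\cX_{\tau_u-t})_{0\le t\le\tau_u}$ has law $\PP^\lambda_{(x_0,O)}$.
\end{theorem}

The last two theorems are stated in \cite{LZ} for symmetric conductances. We do not need this assumption.

\section{Inverting the Ray-Knight identity}\label{sec:main}

We first make the standard reduction to a recurrent chain. Let $C_x=k_x+\sum_yC_{xy}$. A path with finitely many jumps and local times $\ell$ has density $e^{-\sum_xC_x\ell(x)}\prod_{\text{jumps}}C_{xy}$ with respect to its jump times, and the loop measure is built from the same weights. Let $h(x)>0$ be the probability of reaching $x_0$ from $x$, with $h(x_0)=1$. Replace $C_{xy}$ by $C_{xy}h(y)/h(x)$ and remove the killing. This preserves $C^*$. It also preserves $C_x$ for $x\in V^*$, since $C_xh(x)=\sum_yC_{xy}h(y)$ there. Consequently:
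\begin{itemize}
\item loops avoiding $x_0$ keep their weights, so the law of $\phi^{(0)}$ is unchanged;
\item the weights of paths from $x_0$ to $x_0$ with $\ell(x_0)=u$ are multiplied by a constant, so the law of $X_{[0,\tau_u]}$ given $\tau_u<T^X$ is unchanged;
\item the weights of paths from $x$ stopped on reaching $x_0$ are divided by $h(x)$, so the new chain reaches $x_0$ almost surely.
\end{itemize}
From now on $X$ is therefore recurrent, and $\tau_u<T^X=\infty$ almost surely.

\subsection{The representation of the triple by independent edges}

Suppose that each edge $e_y$ carries a path $\xi_y$ on its two endpoints, started at $\pa(y)$. The \emph{gluing} of these paths is the following walk from $x_0$. While the walker is at $x$, play the paths of the edges containing $x$ and pause all others. When one of them jumps, the walker makes the same jump. Because the graph is a tree, each $\xi_y$ is always at the endpoint of $e_y$ nearer to the walker. Hence the walker and the played part of $\xi_y$ have the same local times at both ends of $e_y$. A path of finite duration is extended by keeping it at its final position.

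\begin{lemma}[Gluing]\label{lem:glue}
Let the $\xi_y$ be independent and non-explosive. Suppose that the jump rates of $\xi_y$ are functions of its position and its two local times. We allow a forced jump to $\pa(y)$ when its local time at $y$ reaches a given value. Then the gluing has the same rates and the same forced jumps.
\end{lemma}

\begin{proof}
We claim that, given the walk up to its $k$-th jump, the unplayed parts of the $\xi_y$ are independent and each follows its own rates from its current position and local times. This holds for $k=0$. Suppose it holds for $k$, with the walker at $x$. The times to the next jump on the edges at $x$ are then independent alarms with the stated rates. Only the one towards the parent can have a finite atom, so there are no ties, and the next move has the stated law. Now condition on the edge $e$ ringing first, after time $r$. The path on $e$ sets a new alarm. Each other edge at $x$ is conditioned only on being silent for time $r$, which shifts its rate function by $r$. The remaining edges are unaffected. This is the claim for $k+1$.
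\end{proof}

For $y\in V^*$, let $\xi_y$ be the two-point CTMC with rates $C_{\pa(y)y}$ and $C_{y\pa(y)}$, and let $\gamma_y$ have law Gamma$(\alpha,C_{y\pa(y)})$, all of these being independent. By Lemma \ref{lem:glue} we may take $X$ to be the gluing of the $\xi_y$.

To \emph{cut $\xi_y$ at level $s$} is to split it into a \emph{head} and a \emph{tail} at the moment when it has spent time $s$ at $\pa(y)$. Let $S_y(s)$ be the time that the head spends at $y$. Then $S_y$ is a compound Poisson process with rate $C_{\pa(y)y}$ and exponential jumps of parameter $C_{y\pa(y)}$. For $v\ge0$ define a field recursively by
\begin{equation}\label{eq:psi}
\psi^{(v)}(x_0)=v,\qquad \psi^{(v)}(y)=\gamma_y+S_y\big(\psi^{(v)}(\pa(y))\big).
\end{equation}
The \emph{bridge} $B_y^{s,l}$ is the law of the head at level $s$ given $\gamma_y+S_y(s)=l$. An explicit version is written down in \S\ref{sec:bridge}.

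\begin{lemma}[Cutting]\label{lem:cut}
Cut each $\xi_y$ at level $\psi^{(v)}(\pa(y))$. Given $\psi^{(v)}=\lambda$, all heads and tails are independent, the head of $\xi_y$ has law $B_y^{\lambda(\pa(y)),\lambda(y)}$, and its tail has the law of $\xi_y$.
\end{lemma}

\begin{proof}
Enumerate $V^*$ with parents before children. Given the pairs $(\xi_z,\gamma_z)$ preceding $y$, the level $s=\psi^{(v)}(\pa(y))$ is a constant and $(\xi_y,\gamma_y)$ has its original law. By the strong Markov property, the value $\psi^{(v)}(y)$, the head and the tail have conditional joint law
\[
\PP(\gamma_y+S_y(s)\in\mathrm dl)\;B_y^{s,l}(\mathrm d\,\text{head})\;\PP(\xi_y\in\mathrm d\,\text{tail}).
\]
Multiplying these kernels identifies all finite-dimensional marginals.
\end{proof}

\begin{proposition}\label{prop:triple}
\textup{(i)} The field $\psi^{(0)}$ has the law of $\phi^{(0)}$.

\textup{(ii)} The pair $(X_{[0,\tau_u]},\psi^{(u)})$ has the law of $(X_{[0,\tau_u]},\phi^{(u)})$.
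\end{proposition}

\begin{proof}
(i) Let $U=A\cup\{x_0\}$ be a finite subtree, with $A\subset V^*$. Whenever $X$ leaves $U$, it comes back through the same vertex. So $X$ watched only in $U$ is the CTMC on $U$ with the same rates. Hence $G|_{A\times A}$ is the inverse of the matrix $M_A$ with entries $-C_{xy}$ for neighbours $x,y$ and diagonal entries $\sum_{y\in U}C_{xy}$. The right side of \eqref{eq:laplace} is therefore $D_A(w)^{-\alpha}$, where $D_A(w)=\det(M_A+\diag w)/\det M_A$.

Take $y\in A$ with no child in $A$, and put $x=\pa(y)$, $a=C_{xy}$, $b=C_{yx}$. Let $w'$ be the restriction of $w$ to $A\setminus\{y\}$, with $w_x$ increased by
\[
a-\frac{ab}{b+w_y}=\frac{aw_y}{b+w_y}
\]
if $x\ne x_0$. Gaussian elimination with the pivot $b+w_y$ gives $D_A(w)=(1+w_y/b)D_{A\setminus\{y\}}(w')$. On the other hand,
\[
\EE\, e^{-w_y(\gamma_y+S_y(s))}=(1+w_y/b)^{-\alpha}\exp\Big(-s\,\frac{aw_y}{b+w_y}\Big).
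\]
Integrating out $(\xi_y,\gamma_y)$ thus shows that the Laplace transform of $\psi^{(0)}|_A$ obeys the same recursion as $D_A^{-\alpha}$. Induction on $|A|$ proves (i).

(ii) Let $\ell=L(\tau_u,\cdot)$. At time $\tau_u$ the walker is at the root. So $\xi_y$ is at $\pa(y)$, having spent time $\ell(\pa(y))$ there and time $\ell(y)$ at $y$. Thus, almost surely,
\begin{equation}\label{eq:ell}
\ell(x_0)=u,\qquad \ell(y)=S_y\big(\ell(\pa(y))\big).
\end{equation}
Here we use that $\ell(\pa(y))$ is, by induction on the depth, independent of $\xi_y$, and hence is not a jump time of $S_y$.

Equation \eqref{eq:ell} is \eqref{eq:psi} with $\alpha=0$. Cut each $\xi_y$ at level $\ell(\pa(y))$. The heads determine $X_{[0,\tau_u]}$. By Lemma \ref{lem:cut} with $\alpha=0$, the processes $\widetilde S_y=S_y(\ell(\pa(y))+\cdot)-\ell(y)$ read from the tails form a copy of $(S_y)$ independent of the heads. The $\gamma_y$ are independent of both. Subtracting \eqref{eq:ell} from \eqref{eq:psi}, we see inductively that $\chi=\psi^{(u)}-\ell$ is non-negative and satisfies
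\[
\chi(x_0)=0,\qquad\chi(y)=\gamma_y+\widetilde S_y\big(\chi(\pa(y))\big).
\]
So $\chi$ is independent of $X_{[0,\tau_u]}$, and by (i) it has the law of $\phi^{(0)}$.
\end{proof}

\subsection{The representation of the inversion as a gluing of bridges}

It remains to identify one bridge.

\begin{proposition}\label{prop:bridge}
Let $s,l>0$. Then $B_y^{s,l}$ is the law of the vertex repelling jump process on the tree $e_y$, rooted at $\pa(y)$, with $\lambda(\pa(y))=s$ and $\lambda(y)=l$. If $\alpha=0$ and $s\ge0$, then $B_y^{s,0}$ is the law of the constant path at $\pa(y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:triple} we may condition on $\psi^{(u)}=\lambda$ instead of $\phi^{(u)}=\lambda$. Cut each $\xi_y$ at level $\psi^{(u)}(\pa(y))$. Since $\ell\le\psi^{(u)}$, the path $X_{[0,\tau_u]}$ is the gluing of the heads, stopped when it has spent time $u$ at $x_0$. By Lemma \ref{lem:cut} the heads are conditionally independent, with laws $B_y^{\lambda(\pa(y)),\lambda(y)}$. By Proposition \ref{prop:bridge} and Lemma \ref{lem:glue}, this stopped gluing has law $\PP^\lambda_{x_0}$.
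\end{proof}

\subsubsection{Proof of Proposition \ref{prop:bridge}}\label{sec:bridge}
Write $x=\pa(y)$, $a=C_{xy}$, $b=C_{yx}$, $c=ab$, and drop the index $y$. The last assertion holds because $S(s)=0$ means that the head has no jump. Let $s,l>0$.

Consider a path on $\{x,y\}$ that starts at $x$ (case $i=0$) or at $y$ (case $i=1$), and ends when it has spent time $s$ at $x$. If it jumps $n$ times from $x$ to $y$, it is described by the durations $\sigma_1,\dots,\sigma_n$ of its completed stays at $x$ and the durations $\eta_1,\dots,\eta_{n+i}$ of its stays at $y$. Denote their sums by $|\sigma|$ and $|\eta|$. Define a measure $W_i^{s,l}$ on such paths by giving, for each $n\ge0$, its component
\begin{equation}\label{eq:W}
c^{\,n}\,\frac{(l-|\eta|)^{\alpha-1}}{\Gamma(\alpha)}\dd\sigma\dd\eta
\qquad\text{on }\{|\sigma|<s,\ |\eta|<l\}.
\end{equation}
For $\alpha=0$ the fraction is read as a Dirac mass at $|\eta|=l$. That is, $n+i\ge1$, the last $\eta_j$ is determined by $|\eta|=l$, and the other variables carry $c^n$ times Lebesgue measure. By Dirichlet's integral the mass of $W_i^{s,l}$ is $g_{\alpha+i}(s,l)$, where
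\begin{equation}\label{eq:g}
g_\beta(s,l)=\sum_{n\ge0}\frac{(cs)^n}{n!}\,\frac{l^{\,n+\beta-1}}{\Gamma(n+\beta)}
=\Big(\frac l{cs}\Big)^{\frac{\beta-1}2}I_{\beta-1}(z),\qquad z=2\sqrt{csl}.
\end{equation}
Termwise differentiation gives
\begin{equation}\label{eq:dg}
\partial_sg_\alpha=c\,g_{\alpha+1},\qquad\partial_lg_{\alpha+1}=g_\alpha .
\end{equation}

The head of $\xi$ at level $s$ has density $c^ne^{-as-b|\eta|}$ on $\{|\sigma|<s\}$, and $S(s)=|\eta|$. Multiply by the density of $\gamma$ at $l-|\eta|$ or, if $\alpha=0$, change the variable $\eta_n$ to $l=|\eta|$. We find that on $\{l>0\}$ the joint law of the head and of $l=\gamma+S(s)$ is $b^\alpha e^{-as-bl}\,W_0^{s,l}\dd l$. Hence
\[
B^{s,l}=W_0^{s,l}/g_\alpha(s,l).
\]

Now fix the duration $r$ of the first stay in \eqref{eq:W}. What is left of $W_0^{s,l}$ is $c\dd r\,W_1^{s-r,l}$, for $r<s$. What is left of $W_1^{s,l}$ is $\mathrm dr\,W_0^{s,l-r}$, for $r<l$. So after each such jump the bridge continues according to the normalized measure $W_i$, with $(s,l)$ replaced by the remaining local times. Taking masses and using \eqref{eq:dg}, we obtain the law of a stay:
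\[
\begin{array}{c|c|c}
&\text{density at }r&\text{probability of exceeding }r\\ \hline
\text{at }x\ (r<s)& c\,g_{\alpha+1}(s-r,l)/g_\alpha(s,l)& g_\alpha(s-r,l)/g_\alpha(s,l)\\[2pt]
\text{at }y\ (r<l)& g_\alpha(s,l-r)/g_{\alpha+1}(s,l)& g_{\alpha+1}(s,l-r)/g_{\alpha+1}(s,l)
\end{array}
\]
The jump rate is the quotient of the two columns. By \eqref{eq:g}, when the remaining local times are $(s,l)$, the rates from $x$ and from $y$ are respectively
\[
\frac{c\,g_{\alpha+1}}{g_\alpha}=\sqrt{\frac{cl}{s}}\,\frac{I_\alpha(z)}{I_{\alpha-1}(z)},
\qquad
\frac{g_\alpha}{g_{\alpha+1}}=\sqrt{\frac{cs}{l}}\,\frac{I_{\alpha-1}(z)}{I_\alpha(z)} .
\]
These are the rates \eqref{eq:rates}. If a stay at $x$ uses all of $s$, the path ends. If a stay at $y$ uses all of $l$, which is possible only for $\alpha=0$, the path jumps to $x$ and remains there. This is the forced jump. \qed

\subsubsection{Conditioning at a prescribed field}\label{sec:every}
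We have shown that for \emph{every} $\lambda\in\fR$ with $\lambda(x_0)=u$, the law $\PP^\lambda_{x_0}$ is that of a stopped gluing of independent bridges. A bridge has finitely many jumps, so there is no explosion when $V$ is finite or $\alpha=0$.

Fix such a $\lambda$, and let $N_\varepsilon$ be the set of $\lambda'\in\fR$ with $\lambda'(x_0)=u$ and $e^{-\varepsilon}\lambda\le\lambda'\le e^{\varepsilon}\lambda$ within distance $1/\varepsilon$ of $x_0$. By \eqref{eq:psi} and Proposition \ref{prop:triple}, the event $\{\phi^{(u)}\in N_\varepsilon\}$ has positive probability. We claim that, given this event, the first $k$ steps and holding times of $X_{[0,\tau_u]}$ converge in law to those under $\PP^\lambda_{x_0}$ as $\varepsilon\to0$, for each $k$.

The conditional law is a mixture of the $\PP^{\lambda'}_{x_0}$ with $\lambda'\in N_\varepsilon$. By \eqref{eq:W}, under $B^{s,l}$ the law of $(\sigma/s,\eta/l)$ given $n$ does not depend on $s,l>0$. By \eqref{eq:g}, the law of $n$ is continuous in $(s,l)$ for total variation. Bridges with $l=0$ are constant, and $\lambda'$ has the same zeros as $\lambda$ near $x_0$. So we can couple the bridges for $\lambda$ and $\lambda'$ in such a way that their rescaled versions agree within distance $k$ of $x_0$, with probability tending to $1$ uniformly in $\lambda'\in N_\varepsilon$. On that event all clocks at a vertex $x$ are dilated by the same factor $\lambda'(x)/\lambda(x)$. The two gluings then make the same first $k$ steps, and their holding times differ by factors in $[e^{-\varepsilon},e^\varepsilon]$. This proves the claim.

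\section{Inverting the percolation Ray-Knight identity}\label{sec:perco}

Let $0<\alpha<1$. The law of $(\cO_t)$ given $\phi^{(0)}$ and $X$ involves the conductances only through $C^*$, so we may again assume that $X$ is recurrent. We repeat the argument of \S\ref{sec:main}, with a status (open or closed) attached to each two-point chain.

\subsection{Two-point case}\label{sec:two}
Keep the notation of \S\ref{sec:bridge}, and split $g_\alpha=\gop+\gcl$ by setting
\[
\gop(s,l)=\Big(\frac l{cs}\Big)^{\frac{\alpha-1}2}I_{1-\alpha}(z)=\sum_{n\ge0}\frac{(cs)^{n+1-\alpha}\,l^{\,n}}{n!\,\Gamma(n+2-\alpha)} .
\]
Then $\gcl>0$ and $\gcl(0,l)=l^{\alpha-1}/\Gamma(\alpha)$. Termwise differentiation gives
\begin{equation}\label{eq:kappa}
\kappa:=-\partial_s\gcl=\partial_s\gop-c\,g_{\alpha+1}=c\Big(\frac l{cs}\Big)^{\frac\alpha2}\big(I_{-\alpha}(z)-I_\alpha(z)\big)>0 .
\end{equation}
The opening rate \eqref{eq:open} is exactly $\kappa/\gcl$ at $(s,l)=(\phi_t(x),\phi_t(y))$.

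Accordingly, let $R$ satisfy $\PP(R>r\mid\xi,\gamma)=\gcl(r,\gamma)/\gcl(0,\gamma)$. The edge starts closed. It opens when $\xi$ first jumps or has spent time $R$ at $x$, whichever comes first. It is closed at level $s$ if and only if $n=0$ and $R>s$. Given $\gamma+S(s)=l$, this has probability
\begin{equation}\label{eq:closed}
\frac{\gcl(0,l)}{g_\alpha(s,l)}\cdot\frac{\gcl(s,l)}{\gcl(0,l)}=1-\frac{I_{1-\alpha}(z)}{I_{\alpha-1}(z)} .
\end{equation}

\begin{proposition}\label{prop:marked}
Let $s,l>0$. Condition the head at level $s$ on $\gamma+S(s)=l$ and on its final status, and reverse time. The result is the percolation-vertex repelling jump process on $\{x,y\}$ with $\lambda=(s,l)$, started from that status.
\end{proposition}

\begin{proof}
Let $\sigma_{n+1}=s-|\sigma|$ be the duration of the last stay at $x$. Reversing the order of $\sigma_1,\dots,\sigma_{n+1}$ and of $\eta_1,\dots,\eta_n$ preserves $W_0^{s,l}$. So, given $\gamma+S(s)=l$, the reversed head with its status has law $\widehat W_0^{s,l}/g_\alpha(s,l)$. Here $\widehat W_i^{s,l}$ is obtained by splitting the fraction in \eqref{eq:W}, with $\gamma=l-|\eta|$, as
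\[
\frac{\gamma^{\alpha-1}}{\Gamma(\alpha)}=\gcl(\sigma_{n+1},\gamma)+\int_0^{\sigma_{n+1}}\kappa(R,\gamma)\dd R .
\]
The edge is open before the last stay at $x$. In the first term it is closed throughout that stay. In the second term it closes when the time remaining at $x$ is $R$.

The mass of $\widehat W_i^{s,l}$ is still $g_{\alpha+i}(s,l)$. The only path under $\widehat W_0^{s,l}$ that starts closed is the constant one, of mass $\gcl(s,l)$. The rest of this measure, denoted by $\widehat W_{\mathrm{op}}^{s,l}$, has mass $\gop(s,l)$. Fixing the time $r$ and the type of the first transition leaves the following:
\[
\begin{array}{c|c|c}
&\text{edge stays open}&\text{edge closes}\\ \hline
\rule{0pt}{14pt}\widehat W_{\mathrm{op}}^{s,l}& c\dd r\,\widehat W_1^{s-r,l}&\kappa(s-r,l)\dd r\\[3pt]
\widehat W_1^{s,l}& \mathrm dr\,\widehat W_{\mathrm{op}}^{s,l-r}&\gcl(s,l-r)\dd r
\end{array}
\]
After a closure the path stays at $x$. By \eqref{eq:kappa} and \eqref{eq:dg}, the masses in the two rows add up to $\partial_s\gop(s-r,l)\dd r$ and $\partial_lg_{\alpha+1}(s,l-r)\dd r$. The paths with no transition up to time $r$ therefore have masses $\gop(s-r,l)$ and $g_{\alpha+1}(s,l-r)$. As before, the four rates are the quotients
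\[
\frac{c\,g_{\alpha+1}}{\gop},\qquad\frac{\kappa}{\gop},\qquad\frac{\gop}{g_{\alpha+1}},\qquad\frac{\gcl}{g_{\alpha+1}},
\]
evaluated at the remaining local times. These are the four lines of \eqref{eq:prates}, in order.
\end{proof}

\subsection{General case}
Give each $\xi_y$ a status as in \S\ref{sec:two}, independently over the edges. Let $O^{(v)}(e_y)$ be its status at level $\psi^{(v)}(\pa(y))$, and cut at this level. The position, the status and the two local times (that at $y$ being counted from $\gamma_y$) form a Markov process. So the proof of Lemma \ref{lem:cut} applies, with the pair $(\psi^{(v)}(y),O^{(v)}(e_y))$ in place of $\psi^{(v)}(y)$. Together with \eqref{eq:closed}, it gives:
\begin{itemize}
\item[(a)] $O^{(v)}$ is a percolation associated with $\psi^{(v)}$.
\item[(b)] Given $(\psi^{(v)},O^{(v)})$, all heads and tails are independent. Each head is conditioned as in Proposition \ref{prop:marked}. Each tail follows the rules of $\cX$ on one edge, started from the local times $\psi^{(v)}$ and the status $O^{(v)}$.
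\end{itemize}
The proof of Lemma \ref{lem:glue} also applies when a change of status is counted as a transition of its edge.

\begin{proof}[Proof of Theorems \ref{thm:perco} and \ref{thm:percoinv}]
First take $v=0$. By (a) and Proposition \ref{prop:triple}(i), we may set $(\phi^{(0)},\cO_0)=(\psi^{(0)},O^{(0)})$. By (b) and Lemma \ref{lem:glue}, we may take $\cX$ to be the gluing of the tails. Applying \eqref{eq:ell} to the tails gives
\[
L(\tau_u,y)=S_y\big(\phi^{(u)}(\pa(y))\big)-S_y\big(\phi^{(0)}(\pa(y))\big).
\]
Adding $\phi^{(0)}(y)$ shows that $\phi^{(u)}$ solves \eqref{eq:psi} with $v=u$. At time $\tau_u$ each $\xi_y$ has thus been played exactly up to level $\psi^{(u)}(\pa(y))$, at which it almost surely has no transition. Hence $(\phi^{(u)},\cO_{\tau_u})=(\psi^{(u)},O^{(u)})$, and Theorem \ref{thm:perco} is (a) with $v=u$.

In a gluing, an edge is played exactly while the walker is at one of its ends, and the transitions of the walker are those of the edges. This description is invariant under time reversal. So $(\cX_{\tau_u-t})$ is the gluing of the reversed heads for $v=u$, stopped when it has spent time $u$ at $x_0$. Theorem \ref{thm:percoinv} now follows from (b), Proposition \ref{prop:marked} and Lemma \ref{lem:glue}.
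\end{proof}

\end{document}
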